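\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheta}{Theorem~\ref{thm:theta}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\oc}{\mathscr{C}}
\newcommand{\ox}{\mathscr{X}}
\newcommand{\ol}{\mathscr{L}}
\newcommand{\kb}{\bar{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\Fr}{\mathsf{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
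\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Descent maps for arbitrary curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $K$ is a nonarchimedean local field of either characteristic, with valuation ring $\sO_K$, uniformizer $\pi$, and residue field $k$ of order $q$ and characteristic $p$. We fix a smooth, proper, geometrically integral curve $C/K$ of genus $g\geq 1$, with Jacobian $J$, and a positive integer $r$. Our problem is to decide whether a given $L\in\Pic C$ lies in $r\Pic C$.

Sharif~\cite{sharif} solved this problem by evaluating explicit functions on the reduction of a divisor. His theorem has four hypotheses: the reduction is semi-stable and totally degenerate; every component of the special fiber is defined over $k$; the character group of the associated torus is a direct sum of cyclic Galois modules; and $p\nmid r$. We remove all four. Divisibility by coprime integers can be tested separately, so the following theorem covers every $K$, every $C$ and every $r$.

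\begin{theorem}\label{thm:main}
Let $L\in\Pic C$.
\begin{enumerate}
\item Suppose $p\nmid r$, and let $\oc$ be any regular proper model of $C$. There are finitely many maps $\gamma_i:\Pic\oc\to\mu_r(\kb)$, each given by evaluating a function on the reduced special fiber, such that $L\in r\Pic C$ if and only if some extension of $L$ to $\oc$ is killed by every $\gamma_i$.
\item Suppose $\car K=0$. There is a map $\gamma$ on divisors whose finitely many coordinates are intersection numbers, values of rational functions and $p$-adic integrals of meromorphic differentials, and there are $\Z_p$-modules $\Pi\subset\Lambda$ with explicit finite sets of generators, such that for every $m$
\[
L\in p^m\Pic C\iff \gamma(L)\in p^m\Lambda+\Pi .
\]
\item Suppose $\car K=p$. Fix $m\geq1$ and a closed point $Q\in C$. There are finitely many maps $\gamma_i$ on divisors prime to $Q$, each given by the trace of a de Rham--Witt form, such that $L\in p^m\Pic C$ if and only if some divisor representing $L$ is killed by every $\gamma_i$.
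\end{enumerate}
\end{theorem}

The functions and forms are specified in Theorems~\ref{thm:tame}, \ref{thm:padic} and~\ref{thm:charp}, which are the precise versions of the three parts. None of the constructions uses the torsion points of $J$. For $p$-adic $K$ they also determine the whole torsion subgroup of $J(K)$ and decide divisibility in $\Pic_{C/K}(K)$; see Corollary~\ref{cor:torsion}. The $p$-primary torsion, general tori, and a nontrivial Galois action on the components were all left open in~\cite[\S6]{sharif}.

By a \emph{rational theta characteristic} we mean a square root of the canonical class in $\Pic C$. When $p$ is odd, the descent map can be evaluated on the canonical class in closed form, for every curve.

\begin{introtheta}
Let $p$ be odd, and let $\oc$ be a regular model whose reduced special fiber $Y$ is nodal. Then $C$ has a rational theta characteristic if and only if, for every admissible $t\in k(Y)^\times$, an even number of the places above the nodes of $Y$ are inert in $k(Y)[\sqrt t]$.
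\end{introtheta}

Such a model always exists. Admissibility, defined in \S\ref{sec:theta}, is a finite list of conditions on parities and quadratic residue symbols. In \S\ref{sec:banana} we work out the case of the curves $y^2=\alpha f^2+\pi h$, which includes the example that ends~\cite{sharif}.

Most of the work goes into part (2). Integrals of holomorphic differentials vanish on torsion classes~\cite{coleman}, so they cannot detect divisibility by $p$. We show that integrals of differentials with poles of high order do much better, provided that divisors are kept out of the residue classes of the poles. The reason is that the Picard group of a semi-stable model relative to a thick horizontal divisor has very little $p$-torsion, and what remains is detected by lifting functions from the special fiber (Proposition~\ref{prop:key}). The thickness we use is linear in the absolute ramification index, and Example~\ref{ex:sharp} shows that linear growth is necessary.

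Several earlier results are related to ours. The duality between $\Pic C$ and the Brauer group of $C$, due to Lichtenbaum~\cite{lichtenbaum} and Saito~\cite{saito} and extended to curves with modulus by Krishna, Rathore and Sadhukhan~\cite{krs}, characterizes $r\Pic C$ in terms of Brauer classes, which one must still construct. The descent maps of Schaefer~\cite{schaefer} and Bruin, Poonen and Stoll~\cite{bps} start from torsion points of $J$ and need not be injective. Generalized Jacobians enter such descents in~\cite{poonen-schaefer,creutz}. For Mumford curves one can use the uniformization of Manin and Drinfeld~\cite{manin-drinfeld}; see~\cite{kmmp} for algorithms.

Part (1) adapts to singular fibers the pairing of Frey and R\"uck~\cite{frey-ruck}, in the form given by Hess and Massierer~\cite{hess-massierer}. The proof of part (2) borrows the filtration of units used by Bloch and Kato~\cite{bloch-kato}, and the detection of $p$-torsion in characteristic $p$ by jets of logarithmic differentials, as in R\"uck~\cite{ruck}. The case $m=1$ of part (3) is akin to the Manin maps of Voloch~\cite{voloch} and Buium and Voloch~\cite{buium-voloch}.

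Finally, rational theta characteristics exist in the case of good reduction with $p$ odd, by Armitage~\cite{armitage} or Atiyah~\cite{atiyah}. This is an analogue of Hecke's theorem on the different, and our use of Gauss sums follows that tradition; see~\cite{csz} for a generalization in another direction. Mumford~\cite{mumford} describes the theta characteristics of hyperelliptic curves, and Poonen and Rains~\cite{poonen-rains} describe the obstruction to rationality by a cup product.

\section{Basic facts on Picard groups of regular models}\label{sec:basic}

Let $\oc$ be a regular proper flat model of $C$ over $\sO_K$. Let $Y$ be its reduced special fiber, with ideal sheaf $I$ and irreducible components $Y_1,\dots,Y_v$. As $\sO_K$ is henselian, a prime horizontal divisor meets $Y$ in a single point. Hence an element $z\in\sO_{\oc,y}$ that vanishes on no component of $Y$ defines a horizontal divisor $\dv_y z$ meeting $Y$ at most in $y$.

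\begin{lemma}\label{lem:reduction}
The group $\Pic Y$ is finitely generated, and restriction induces a surjection
\[
\Pic C\to \Pic Y/\langle \sO(Y_1)|_Y,\dots,\sO(Y_v)|_Y\rangle
\]
with pro-$p$ kernel. If $p\nmid r$, this map is bijective modulo $r$ and on $r$-torsion.
\end{lemma}

\begin{proof}
The first claim holds because $k$ is finite. By regularity, $\Pic C$ is the quotient of $\Pic\oc$ by the vertical classes. Let $Y^{(j)}$ be the subscheme defined by $I^j$. There are exact sequences
\begin{equation}\label{eq:thicken}
H^1(Y,I^j/I^{j+1})\to\Pic Y^{(j+1)}\to\Pic Y^{(j)}\to0,
\end{equation}
and $\Pic\oc=\varprojlim\Pic Y^{(j)}$ by Grothendieck's existence theorem. So $\Pic\oc\to\Pic Y$ is onto with pro-$p$ kernel. This kernel contains only finitely many vertical classes, since a numerically trivial vertical divisor is a rational multiple of the fiber.
\end{proof}

For the rest of this section let $\car K=0$. Choose $j_0$ with $I^{j_0}\subset p^3\sO_\oc$. For a smooth closed point $y$ of $Y$, let $z_y\in\sO_{\oc,y}$ lift a local parameter. Form a finite set $\mathcal D$ of divisors on $C$ consisting of
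\begin{itemize}
\item the divisors $\dv_yz_y$, for finitely many points $y$ that generate $\Pic Y$; and
\item for $1\leq j<j_0$, the divisors $\dv_y(z_y^a+w)-a\dv_yz_y$, for finitely many principal parts $w/z_y^a$, with $w\in I_y^j$, that generate the finite group $H^1(Y,I^j/I^{j+1})$.
\end{itemize}
For an abelian group $B$ put $\widehat B=\varprojlim B/p^mB$.

\begin{lemma}\label{lem:generators}
The set $\mathcal D$ generates the $\Z_p$-module $\widehat{\Pic C}$, whose torsion is the $p$-primary torsion of $\Pic C$. For a finite extension $E/K$, the map $\widehat{\Pic C}\to\widehat{\Pic C_E}$ is injective.
\end{lemma}

\begin{proof}
The group $\Pic^0C$ has finite index in the compact $p$-adic Lie group $J(K)$. It is therefore the sum of a finitely generated $\Z_p$-module $B_p$ and a finite group of order prime to $p$, and $\widehat{\Pic C}\cong B_p\oplus\Z_p$. As $\Pic C\to\Pic C_E$ is injective and preserves degrees, it stays injective on completions.

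By~\eqref{eq:thicken}, $\mathcal D$ generates $\Pic Y^{(j_0)}$. A line bundle trivial modulo $p^3$ is given on the formal completion of $\oc$ by a cocycle in $1+p^3\sO$. It is a $p$th power, because the $p$th power map $1+p^2\sO\to1+p^3\sO$ is an isomorphism. Thus $\mathcal D$ generates $\Pic C$ modulo $p$, and Nakayama's lemma applies.
\end{proof}

\section{The descent map}

\subsection{Evaluation of functions on the special fiber}

Assume $p\nmid r$, and write $\mu_r=\mu_r(\kb)$. Let $\kb(Y)$ be the product of the function fields of the components of $Y_{\kb}$. Let $\phi$ be the $q$-power Frobenius endomorphism of $Y_{\kb}$, and $\sigma$ the permutation of $Y(\kb)$ that it induces. For $t\in\kb(Y)^\times$, let $\partial t\in\Z[Y(\kb)]$ be the push-forward of the divisor of $t$ on the normalization. Then $\partial(t\circ\phi)=q\sigma^{-1}\partial t$.

\begin{definition}
An \emph{$r$-pair} is a pair $(t,u)$ of elements of $\kb(Y)^\times$ such that
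\[
u^r=\frac{t\circ\phi}{t}\qquad\text{and}\qquad \partial t\equiv0\pmod r .
\]
\end{definition}

If $D$ is a $k$-rational divisor on the smooth locus of $Y$ that avoids the zeros and poles of $t$, put
\[
\gamma_u(D)=u(D)=\prod_{y\in Y(\kb)}u(y)^{\ord_yD}.
\]
This lies in $\mu_r$, because $u(D)^r=t(\sigma D)/t(D)=1$.

\begin{proposition}\label{prop:pairs}
For every $r$-pair, $\gamma_u$ induces a homomorphism $\Pic Y\to\mu_r$. Every such homomorphism arises in this way.
\end{proposition}

\begin{proof}
Suppose at first only that $u^r=(t\circ\phi)/t$. Let $\Sigma\subset Y$ be a finite set of closed points that meets every component and contains the singular points and the images of the zeros and poles of $t$. Then $\Pic Y$ is the group of divisors on $Y\setminus\Sigma$ modulo the divisors of functions $s\in k(Y)$ that are units along $\Sigma$. Weil reciprocity on the normalization gives $u(\dv s)=s(\partial u)$.

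The values of $s$ in $\prod_{y\in\Sigma}k(y)^\times$ are arbitrary. If $y$ has degree $d$, the group of cycles on the geometric points above $y$, taken modulo $q\sigma^{-1}-1$, is cyclic of order $q^d-1$, and evaluation makes it dual to $k(y)^\times$. So $\gamma_u$ factors through $\Pic Y$ if and only if $\partial u$ lies in the image of $q\sigma^{-1}-1$. This operator is injective, and $r\,\partial u=(q\sigma^{-1}-1)\partial t$. Hence $\gamma_u$ factors through $\Pic Y$ if and only if $r\mid\partial t$.

Now let $\chi:\Pic Y\to\mu_r$ be given. On each component of the normalization it is a ray class character. By class field theory~\cite[Ch.~VI]{serre}, the smooth locus of $Y$ carries a torsor under the \emph{constant} group $\mu_r$ whose Frobenius element at each closed point $y$ is $\chi(y)$. Over $\kb$, choose a Kummer generator: a generically invertible function $w$ on the torsor with $w(\zeta z)=\zeta w(z)$ for $\zeta\in\mu_r$. The action is defined over $k$ and so commutes with $\phi$. Therefore $t=w^r$ and $u=(w\circ\phi)/w$ lie in $\kb(Y)^\times$. If $z$ is a geometric point of the torsor above a closed point $y\notin\Sigma$ of degree $d$, then
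\[
\gamma_u(y)=\prod_{i=0}^{d-1}\frac{w(\phi^{i+1}z)}{w(\phi^iz)}=\frac{w(\phi^dz)}{w(z)}=\chi(y).
\]
(This is the formula for the Artin map in~\cite[\S4]{hess-massierer}.) By the first part of the proof, $(t,u)$ is an $r$-pair.
\end{proof}

Finitely many pairs suffice. Let $\Gamma$ be the bipartite graph whose vertices are the components and the singular points of $Y_{\kb}$, and whose edges are the branches through the singular points. Let $J_i$ be the Jacobians of the normalized geometric components, and put $T_r=\{t: r\mid\partial t\}/\kb(Y)^{\times r}$. Taking divisors modulo $r$ gives an exact sequence
\[
0\to\prod J_i[r]\to T_r\to H_1(\Gamma,\Z/r\Z)\to0,
\]
where surjectivity follows from the divisibility of $J_i(\kb)$. Choose generators $t$ of the subgroup of $T_r$ fixed by $\phi$, and for each of them an $r$th root $u$ of $(t\circ\phi)/t$. Add, for each geometric component, the pair $(1,u)$ in which $u$ is a primitive $r$th root of unity on that component and $1$ elsewhere. Let $\gamma_1,\gamma_2,\dots$ be the characters of these pairs.

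\begin{theorem}\label{thm:tame}
Let $p\nmid r$, and let $\ol\in\Pic\oc$ extend $L\in\Pic C$. Then $L\in r\Pic C$ if and only if there are integers $0\leq a_j<r$ such that $\ol(\sum a_jY_j)|_Y$ lies in the kernel of every $\gamma_i$.
\end{theorem}

\begin{proof}
The chosen pairs generate the group of $r$-pairs modulo the pairs $(s^r,(s\circ\phi)/s)$, whose characters are trivial. By Proposition~\ref{prop:pairs} the common kernel of the $\gamma_i$ is $r\Pic Y$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\begin{example}
Suppose that all geometric components are rational. A cycle $c\in H_1(\Gamma,\Z)$ is then the divisor of a function $t_c$ on the normalization, unique up to a constant on each component; these are the functions used in~\cite[\S3]{sharif}. The pairs we need are $(t_c,t_{c'})$, where $(q\sigma^{-1}-1)c=rc'$ and the constants are chosen so that $t_{c'}^r=(t_c\circ\phi)/t_c$. No condition on the Galois action is required.
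\end{example}

\subsection{Setup for descent over $p$-adic fields}\label{sec:setup}

In \S\S\ref{sec:setup}--\ref{sec:integrals} let $\car K=0$. Choose a finite Galois extension $E/K$ over which $C$ has a regular semi-stable model $\ox$. Let $\varpi$ be a uniformizer of $E$, let $\ell$ be its residue field, and put $e=\ord_\varpi p$. Let $Z$ be the special fiber and $\nu:\tilde Z\to Z$ its normalization. An unramified extension of $E$ preserves this situation and does not change $e$. We make such extensions freely, so that the finitely many objects chosen below are defined over $E$ or $\ell$. In particular the components $Z_i$ of $Z$ are geometrically irreducible.

Let $n$ be the least power of $p$ with $n\geq pe$. Choose a finite set $S\subset Z$ that contains the nodes and meets every component, and put $V=Z\setminus S$. A \emph{modulus} is an effective horizontal divisor on $\ox$ that meets $Z$ exactly in the set $S$. Moduli exist, by the first paragraph of \S\ref{sec:basic}, and they are ample.

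The logarithmic differentials $\dlog t$ that are regular on $V_{\bar\ell}$ have at most simple poles on $\tilde Z$ and are fixed by the Cartier operator, so they form a finite $\F_p$-vector space. Choose a basis $\dlog t_j$. The divisor of $t_j$ on $V_{\bar\ell}$ is divisible by $p$, and $\Pic V_{\bar\ell}$ is a divisible group. After multiplying $t_j$ by a $p$th power, we may therefore assume that its divisor on $V$ is $n\bar A_j$ for some divisor $\bar A_j$.

Lift $\bar A_j$, point by point, to a horizontal divisor $A_j$. The complement of a modulus is affine with special fiber $V$, so on it the generator $t_j$ of $\sO(-nA_j)|_V$ lifts to a section of $\sO(-nA_j)$. This gives $f_j\in E(C)^\times$ with reduction $t_j$ and
\[
\dv f_j=nA_j+B_j,
\]
where $B_j$ is horizontal and meets $Z$ only in $S$.

Finally, choose a modulus $M_0$ whose support contains every $B_j$ and whose degree on every $Z_i$ is at least $2g-1$. Put
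\[
M=nM_0,
\]
and let $\fm$ be the generic fiber of $M$.

\subsection{Torsion in relative Picard groups}

Let $\sO_S$ be the semilocal ring of $\ox$ at $S$, and let $\Div_S$ be the group of divisors on $C_E$ whose support has closure disjoint from $S$. For a modulus $N$ with ideal $I_N$, let $G(N)$ be the group of line bundles on $\ox$ with a trivialization along $N$. Such a trivialization lifts to $\sO_S$, so
\[
G(N)=\Div_S/\{\dv s: s\in 1+I_N\sO_S\}.
\]
Every class has a representative that avoids any given finite set of closed points of $Z$. For $s\in1+I_{M_0}\sO_S$ with divisor prime to $A_j$, Weil reciprocity gives $f_j(\dv s)=s(A_j)^n$. Evaluation therefore defines homomorphisms
\[
f_j: G(M)\to G(M_0)\to E^\times/E^{\times n}.
\]

Let $G_i(N)$ be the subgroup of classes that are trivial modulo $\varpi^i$, with $G_0(N)=G(N)$. The \emph{level} of a class is the largest $i$ for which it lies in $G_i(N)$. On the formal completion of $\ox$ we have $G(N)=H^1(1+I_N)$, where $1+I_N$ denotes the sheaf of units congruent to $1$. Since $H^0(Z,\sO(-N))=0$, the sheaf $I_N/\varpi^iI_N$ has no nonzero global sections, and hence
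\[
G_i(N)=H^1(1+\varpi^iI_N)\qquad(i\geq1).
\]
A cocycle $1+\varpi^iw$ has a \emph{leading term} $[\bar w]\in H^1(Z,\sO(-N))$, which vanishes exactly when the class lies in $G_{i+1}(N)$.

\begin{lemma}\label{lem:coordinates}
Let $N$ be a modulus. After an unramified extension, there are sections $Q_l$ of $\ox$, with distinct reductions $\bar Q_l$ in $V$ outside the $\bar A_j$, such that for every $i\geq1$ the map
\[
(Q_l')\mapsto\sum(Q_l'-Q_l)
\]
is a bijection from the tuples of sections with $Q'_l\equiv Q_l\pmod{\varpi^i}$ to $G_i(N)$. In particular $\bigcap G_i(N)=0$.
\end{lemma}

\begin{proof}
Choose general points $\bar Q_l$ such that evaluation at them is an isomorphism on $H^0(Z,\omega_Z(N))$. Lift them to sections $Q_l$ and put $Q=\sum Q_l$. By duality and Riemann--Roch, $\sO_Z(Q-N)$ has no cohomology.

Let $\ol\in G_i(N)$. Then $\ol(Q-N)$ has no cohomology, either on $\ox$ or modulo $\varpi^i$. So $\ol(Q)$ has a unique section that restricts to the given trivialization on $N$, and modulo $\varpi^i$ it is the canonical section of $\sO(Q)$. Its divisor is the required $\sum Q'_l$.
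\end{proof}

We assume from now on that the lemma holds for both $M_0$ and $M$.

\begin{lemma}\label{lem:frobenius}
Let $N\geq M_0$ be a modulus. The $p$th power map induces injections
\begin{gather*}
H^1(Z,\sO(-N))\to H^1(Z,\sO(-pN)),\\
H^1(Z,1+\sO(-N))\to H^1(Z,1+\sO(-pN)).
\end{gather*}
\end{lemma}

\begin{proof}
If the $p$th power of a rational function on $Z$ is regular at a point, then the function is regular there: it is regular on $\tilde Z$, and its values on the two branches of a node agree. Thus $d$ and $\dlog$, respectively, embed the cokernels of the two injective maps of sheaves into $\nu_*\Omega^1_{\tilde Z}(-pN)$. This sheaf has no nonzero global sections, by the condition on the degrees of $M_0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $x\in G(M)$ have order $p$. Then $p-1$ divides $e$, and $f_j(x)\neq1$ for some $j$.
\end{proposition}

\begin{proof}
Write $n=p^{b+1}$, so that $p^b\geq e$, and put $e'=e/(p-1)$. For $0\leq a\leq b$ let $x_a$ be the image of $x$ in $G(p^aM_0)$, and let $i_a$ be its level. The kernel of $G(M)\to G(M_0)$ is $1+I_{M_0}\sO_M$. It is torsion-free, because $I_{M_0}\sO_M$ is a nilpotent ideal in a flat $\Z_p$-algebra. So $x_0\neq0$, and
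\[
i_b\leq\dots\leq i_0<\infty .
\]

\emph{Step 1: $i_b\geq1$.} Put $N=p^bM_0$. Multiplication by $p$ on the group $H^1(Z,1+\sO(-pN))$ is the natural map to $H^1(Z,1+\sO(-N))$ followed by the second injection of Lemma~\ref{lem:frobenius}. So the reduction of $x_b$ is trivial.

\emph{Step 2: $i_0\geq e'$.} Let $1\leq a\leq b$, and put $N=p^{a-1}M_0$, $i=i_a$ and $i'=i_{a-1}$. We claim that
\begin{equation}\label{eq:gain}
i'<e'\ \Longrightarrow\ pi'\geq e+i .
\end{equation}
For $c\geq1$, the quotient of $1+\varpi^cI_N$ by $1+\varpi^cI_{pN}$ is a skyscraper sheaf. Hence $G_c(pN)\to G_c(N)$ is onto, with kernel $1+\varpi^cI_N\sO_{pN}$. Lift $x_{a-1}$ to $y\in G_{i'}(pN)$. Then $y-x_a$ is the class of a unit $1+\varpi^iz$ with $z\in I_N\sO_{pN}$. Since $z^p=0$, the $p$th power of this unit lies in $1+p\varpi^iI_N\sO_{pN}$. So $py=p(y-x_a)$ has level at least $e+i$.

On the other hand, represent $y$ by a cocycle $1+\varpi^{i'}w$ with $w$ in $I_{pN}$. If $i'<e'$, then $pi'<e+i'$, and
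\[
(1+\varpi^{i'}w)^p\equiv1+\varpi^{pi'}w^p\pmod{\varpi^{pi'+1}I_{pN}} .
\]
The class of $\bar w$ in $H^1(Z,\sO(-N))$ is the leading term of $x_{a-1}$, which is nonzero. By Lemma~\ref{lem:frobenius}, the class of $\bar w^p$ in $H^1(Z,\sO(-pN))$ is nonzero. So $py$ has level exactly $pi'$, which proves~\eqref{eq:gain}.

Put $\delta_a=\max(0,e'-i_a)$. As $pe'=e+e'$, \eqref{eq:gain} gives $\delta_{a-1}\leq\delta_a/p$. By Step~1,
\[
\delta_0\leq\frac{\delta_b}{p^b}<\frac{e'}{p^b}\leq\frac1{p-1}.
\]
But $(p-1)\delta_0$ is an integer, so $\delta_0=0$.

\emph{Step 3: the leading term.} Put $i=i_0$, and let $\xi\neq0$ be the leading term of $x_0$ in $H=H^1(Z,\sO(-M_0))$. Let $\Fr:H\to H$ be induced by the $p$th power map, and let $\epsilon\in\ell^\times$ be the residue of $p/\varpi^e$. By the binomial theorem, the leading term of $px_0$ as an element of $G_{e+i}(M_0)$ is $\epsilon\xi$ if $i>e'$, and $\epsilon\xi+\Fr\xi$ if $i=e'$. Since $px_0=0$, we conclude that $i=e'$ and $\Fr\xi=-\epsilon\xi$. In particular $p-1$ divides $e$.

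The residue pairing identifies the dual of $H$ with $H^0(Z,\omega_Z(M_0))$, and $\langle\Fr\xi,\eta\rangle=\langle\xi,\Car\eta\rangle^p$, where $\Car$ is the Cartier operator. Thus $\xi$ annihilates the forms killed by a power of $\Car$. Over $\bar\ell$, these forms and the forms fixed by $\Car$ span the dual of $H$. So $\langle\xi,\eta\rangle\neq0$ for some $\eta$ with $\Car\eta=\eta$. By Cartier's theorem $\eta$ is logarithmic. It is regular on $V$, so it is an $\F_p$-linear combination of the $\dlog t_j$.

\emph{Step 4: evaluation.} Write $x_0=\sum(Q'_l-Q_l)$ as in Lemma~\ref{lem:coordinates}. Let $z_l$ be a local equation for $Q_l$, and write $z_l(Q'_l)=\varpi^ic_l$. Then $Q_l'-Q_l$ has local equation $1-\varpi^ic_l/z_l$, so up to sign $\xi$ is the class of the principal parts $\bar c_l/z_l$. By Step~3 there is a $j$ for which
\[
\lambda=\sum_l\bar c_l\,\frac{\dlog t_j}{dz_l}(\bar Q_l)\neq0 .
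\]
Taylor expansion shows that $f_j(x)$ is represented by
\[
\prod_l\frac{f_j(Q_l')}{f_j(Q_l)}\equiv1+\varpi^i\lambda\pmod{\varpi^{i+1}} .
\]
An $n$th root of this element would be a principal unit. But $n>e$, so the $n$th power of a principal unit is $1$ modulo $\varpi^{e+1}$, while $i=e'\leq e$. Hence $f_j(x)\neq1$.
\end{proof}

\subsection{Integrals and descent}\label{sec:integrals}

Let $G^0\subset G(M)$ be the subgroup of classes of degree $0$ on every $Z_i$, and let $J_\fm$ be the generalized Jacobian of $C_E$ with modulus $\fm$. The natural map $G^0\to J_\fm(E)$ is injective. Indeed, suppose that a divisor representing a class in $G^0$ is the divisor on $C_E$ of a function $s\equiv1\pmod\fm$. The vertical part of the divisor of $s$ on $\ox$ is numerically trivial, so it is a multiple of $Z$. As $s=1$ on $\fm$, this multiple is zero. Then $s\in1+I_M\sO_S$, because $M$ is flat.

By Lemma~\ref{lem:coordinates}, $G_1(M)$ has compact image in $J_\fm(E)$, and it has finite index in $G^0$. So $G^0$ is a compact $p$-adic Lie group. The logarithm of $J_\fm(E)$ is defined and continuous on it, and its kernel is the torsion subgroup~\cite[III, \S7.6]{bourbaki}. The invariant differentials on $J_\fm$ are identified with $H^0(C_E,\Omega^1_{C_E/E}(\fm))$ by~\cite[Ch.~V, no.~10]{serre}.

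Choose a section $P_i$ through $V\cap Z_i$ for each $i$. For $D\in\Div_S$ put $D^0=D-\sum(D\cdot Z_i)P_i$, and define
\[
\int_D\omega=\langle\log D^0,\omega\rangle,\qquad \omega\in H^0(C_E,\Omega^1_{C_E/E}(\fm)).
\]
Concretely, for a sufficiently divisible integer $a$, write $aD^0=\sum(Q'_l-Q_l)$ in $G_1(M)$. Then $\int_D\omega=a^{-1}\sum\int_{Q_l}^{Q'_l}\omega$, where the last integrals are computed term by term from power series.

Choose a basis $(\omega_c)$ of this space of differentials. The descent map is
\[
\gamma(D)=\Big(\big((D\cdot Z_i)\big)_i,\ \big(f_j(D)\big)_j,\ \Big(\int_D\omega_c\Big)_c\Big)
\]
with values in the $\Z_p$-module
\[
A=\prod_i\Z_p\times\prod_jE^\times/E^{\times n}\times\prod_cE .
\]
Let $\Pi\subset A$ be the $\Z_p$-span of the elements $\gamma(\dv s)$, the divisor being taken on $C_E$, where $s$ runs through
\begin{itemize}
\item one generator of the ideal of $Z_i$ in $\sO_S$, for each $i$; and
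\item lifts to $\sO_S^\times$ of generators of the finite group $\sO_M^\times/\sO_M^{\times p}$.
\end{itemize}
For $L\in\Pic C$, let $\gamma(L)$ be the value of $\gamma$ on any divisor in $\Div_S$ that represents $L_E$. Let $\Lambda$ be the $\Z_p$-span of $\Pi$ and the values of $\gamma$ on the classes in the set $\mathcal D$ of \S\ref{sec:basic}.

\begin{theorem}\label{thm:padic}
The element $\gamma(L)$ is well defined modulo $\Pi$, and $\gamma$ induces an isomorphism $\widehat{\Pic C}\cong\Lambda/\Pi$. Consequently, for every $m$,
\[
L\in p^m\Pic C\iff\gamma(L)\in p^m\Lambda+\Pi,
\]
and the $p$-primary torsion of $\Pic C$ is the torsion of $\Lambda/\Pi$. If $p-1\nmid e$, the functions $f_j$ may be omitted.
\end{theorem}

\begin{proof}
The group $G(M)$ is the sum of $G^0$ and the free group on the $P_i$. So $\widehat{G(M)}$ is the sum of the pro-$p$ part of $G^0$ and $\prod_i\Z_p$, and $\gamma$ induces a $\Z_p$-linear map $\widehat{G(M)}\to A$. An element of the kernel lies in the pro-$p$ part of $G^0$, since its degrees vanish. It is torsion, since its integrals vanish. By Proposition~\ref{prop:key} the kernel has no element of order $p$, so it is zero. If $p-1\nmid e$, this argument does not use the values of the $f_j$.

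The map $G(M)\to\Pic C_E$ is onto. Its kernel consists of the classes $\dv s$, where $s$ is a unit of $\sO_S$ times a monomial in the equations of the $Z_i$. The class of a unit depends only on its image in $\sO_M^\times$. By Nakayama's lemma, the $\Z_p$-span of the image of this kernel in $A$ is $\Pi$. Therefore $\gamma$ embeds $\widehat{\Pic C_E}$ in $A/\Pi$. By Lemma~\ref{lem:generators}, $\widehat{\Pic C}$ injects into $\widehat{\Pic C_E}$ and has image $\Lambda/\Pi$.
\end{proof}

Decomposing $\Lambda/(p^m\Lambda+\Pi)$ into cyclic factors gives finitely many maps from $\Pic C$ to finite cyclic groups whose common kernel is $p^m\Pic C$.

\begin{corollary}\label{cor:torsion}
If $\car K=0$, the descent maps give a presentation of $\Pic_{C/K}(K)$. In particular they determine the full torsion subgroup of $J(K)$, and they decide divisibility by any $r$ in $\Pic_{C/K}(K)$.
\end{corollary}

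\begin{proof}
Since $C(E)\neq\emptyset$, we have $B:=\Pic C_E\cong\Z\oplus J(E)$ and $\Pic_{C/K}(K)=B^{\Gal(E/K)}$. Let $r_0$ be the order of the prime-to-$p$ torsion of $B$, which Lemma~\ref{lem:reduction} expresses in terms of $Z$. Then $B$ is the group of triples in $\Z\times B/r_0B\times\widehat B$ with compatible degrees. Theorems~\ref{thm:tame} and~\ref{thm:padic}, applied over $E$, present the last two factors on the generating set $\mathcal D$ attached to $\ox$. Evaluating the descent maps on the conjugates of these generators gives the matrices of the Galois action, and the invariants are found by linear algebra.
\end{proof}

We have $n<p^2e$. The next example shows that, for fixed $p$, the multiplicity of the modulus has to grow linearly with $e$.

\begin{example}\label{ex:sharp}
Let $e=(p-1)(i+1)$ with $i$ large, and let $\ox$ be an elliptic curve over $\sO_E$ whose Hasse invariant has valuation $p-1$. The nonzero points of its canonical subgroup have valuation $i$ in the formal group~\cite[Ch.~3]{katz}, and they are rational after an unramified extension. So there is a line bundle $\ol$ of order $p$ that is trivial modulo $\varpi^i$. Let $O$ be the origin and $S=\{\bar O\}$. The reduction is supersingular, so there are no functions $f_j$.

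Choose local generators of $\ol$ that agree modulo $\varpi^i$. Their $p$th powers agree modulo $\varpi^{pi}$. Hence, if $s$ is the generator near $\bar O$, a suitably scaled global generator of $\ol^{\otimes p}$ equals $(1+\varpi^{pi}w)s^p$, with $w$ regular and $w(O)=0$. For $a\geq1$, the coefficient of $w^a$ in the binomial series $(1+\varpi^{pi}w)^{1/p}$ has valuation at least
\[
pia-ea-\frac{e(a-1)}{p-1}=\frac{e}{p-1}-pa .
\]
So if $1\leq c\leq e/(p^2-p)$, the series defines a unit on the modulus $cO$, and $\ol$ lifts to an element of order $p$ in $G(cO)$. The degree and all the integrals vanish on this element. Thus Theorem~\ref{thm:padic} fails with $cO$ in place of $M$.
\end{example}

\subsection{Descent in characteristic $p$}

Now let $K=k((\pi))$. No model is needed in this case. All differentials are taken over $\F_p$. Thus $\Omega^1_K=K\,d\pi$, the sheaf $\Omega^1_C$ is an extension of the canonical sheaf $\omega_C$ by $\sO_C\,d\pi$, and $\Omega^2_C\cong\omega_C$.

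We write $W_j\Omega^\bullet$ for the de Rham--Witt complex of length $j$, so that $W_1\Omega^\bullet=\Omega^\bullet$, and $[a]$ for a Teichm\"uller lift. We use two known facts.
\begin{itemize}
\item[(W1)] The kernel of multiplication by $p$ on $W_j\Omega^1_K$ is the kernel of the restriction map to $W_{j-1}\Omega^1_K$. This is~\cite[I.3.4]{illusie}, since $K$ is a filtered union of smooth $\F_p$-algebras.
\item[(W2)] For closed points $P\in C$ there are additive maps $\Res_P:W_j\Omega^2_{K(C)}\to W_j\Omega^1_K$, compatible with restriction, whose sum over all $P$ is zero. The map $\Res_P$ kills forms regular at $P$, and
\[
\Res_P(\omega\,\dlog[s])=\ord_P(s)\Tr_{K(P)/K}\omega(P)
\]
for $\omega$ regular at $P$. For $j=1$, $\Res_P(d\pi\wedge\eta)=\res_P(\eta)\,d\pi$, with $\res_P$ the usual residue. See~\cite[\S2]{rulling}, and~\cite{rulling2} for $p=2$.
\end{itemize}

Fix a closed point $Q$ with local parameter $z$, and put $U=C\setminus\{Q\}$. For $\omega\in W_j\Omega^1(U)$ and a divisor $D$ on $U$, put
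\[
\Tr_D\omega=\sum_P\ord_P(D)\Tr_{K(P)/K}\omega(P)\in W_j\Omega^1_K .
\]
If $s$ is a unit at $Q$, then (W2) gives
\begin{equation}\label{eq:reciprocity}
\Tr_{\dv s}\omega=-\Res_Q(\omega\,\dlog[s]).
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $a,b\in\sO(U)$ have poles of order at most $c$ at $Q$. If $\ord_Q(s-1)\geq p^{j-1}(2c+2)$, then $\Tr_{\dv s}([a]\,d[b])=0$ in $W_j\Omega^1_K$.
\end{lemma}

\begin{proof}
Every Witt component of $[s]-1$ is divisible by $z^{p^{j-1}(2c+2)}$. Multiplication by $[z]$ multiplies the $i$th component by $z^{p^i}$, so $[s]-1\in[z]^{2c+2}W_j\sO_{C,Q}$. Hence $\dlog[s]$ is $[z]^{2c+1}$ times a regular form. The form $[z]^{2c+1}[a]\,d[b]$ is regular at $Q$, so the residue in~\eqref{eq:reciprocity} is zero.
\end{proof}

\begin{lemma}\label{lem:firststep}
Let $N\geq2gp$ be a multiple of $p$, and suppose that $\Tr_D\omega=0$ for all $\omega\in H^0(C,\Omega^1_C(NQ))$. Then $D=pD'+\dv s$, with $D'$ a divisor on $U$ and $\ord_Q(s-1)\geq N$.
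\end{lemma}

\begin{proof}
Let $s_P$ be a local equation for $D$ at $P\in U$. The principal parts $\dlog s_P$ define a class in $H^1(C,\Omega^1_C(-NQ))$. The wedge product and Serre duality make this group dual to $H^0(C,\Omega^1_C(NQ))$, and by (W2) our class is the functional $\Tr_D$. So the class is zero. That is, there is a rational form $\eta$ such that $\eta-\dlog s_P$ is regular at each $P\in U$ and $z^{-N}\eta$ is regular at $Q$.

As $p\mid N$, the form $d\eta$ is a section of $\omega_C(-NQ)$, so it is zero. The Cartier operator $\Car$ preserves regularity, fixes logarithmic forms, and satisfies $\Car(z^N\theta)=z^{N/p}\Car\theta$. Hence $\Car\eta-\eta$ is a section of $\Omega^1_C(-2gQ)$, and it is zero as well. By Cartier's theorem, $\eta=\dlog s$ for some $s\in K(C)^\times$.

The differential of a local parameter at $P$ is nonzero in the fiber of $\Omega^1_C$ at $P$, since $\F_p$ is perfect. So a function whose logarithmic differential is regular at $P$ has order divisible by $p$ there. It follows that $D-\dv s$ is divisible by $p$, and after multiplying $s$ by a $p$th power we may assume that it is a unit at $Q$.

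Let $x$ be an \'etale coordinate for $C/K$ at $Q$. Then $\pi,x$ is a $p$-basis of $\sO_{C,Q}$, so we can write $s=\sum_{0\leq i,j<p}s_{ij}^p\pi^ix^j$. Both partial derivatives of $s$ are divisible by the $p$th power $z^N$. Hence $z^N$ divides $s_{ij}^p$ for $(i,j)\neq(0,0)$. Replace $s$ by $s/s_{00}^p$.
\end{proof}

Put $N_0=2gp$, and proceed recursively. Choose a $K$-basis $\mathcal B_i$ of the space $H^0(C,\Omega^1_C(N_iQ))$, and write each of its elements as a finite sum $\omega=\sum a\,db$ with $a,b\in\sO(U)$. Let $c_i\geq0$ bound the pole orders of all these functions, and put $N_{i+1}=p\max(N_i,2c_i+2)$. For $\omega\in\mathcal B_i$ define
\[
\gamma_{\omega,j}(D)=\Tr_D\Big(\sum[a]\,d[b]\Big)\in W_j\Omega^1_K .
\]

\begin{theorem}\label{thm:charp}
Let $D$ be a divisor on $U$. Its class lies in $p^m\Pic C$ if and only if there is an $s\in\sO_{C,Q}^\times$ such that
\[
\gamma_{\omega,m-i}(D+\dv s)=0\qquad\text{for all $0\leq i<m$ and $\omega\in\mathcal B_i$.}
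\]
\end{theorem}

The contribution of $s$ is the single residue~\eqref{eq:reciprocity}. By Lemma~\ref{lem:modulus} it depends only on a jet of $s$ at $Q$ of bounded order.

\begin{proof}
If the class is divisible by $p^m$, then $D+\dv s=p^mD'$ for some divisor $D'$ on $U$ and some $s$, which is necessarily a unit at $Q$. The condition follows, as $p^m$ kills $W_j\Omega^1_K$ for $j\leq m$.

For the converse we may take $s=1$. We use induction on $m$, the case $m=0$ being trivial. The conditions with $i=m-1$ and Lemma~\ref{lem:firststep} give $D=pD'+\dv s'$ with $\ord_Q(s'-1)\geq N_{m-1}$. For $i\leq m-2$ we have $N_{m-1}\geq p^{m-i-1}(2c_i+2)$. So for $\omega\in\mathcal B_i$, Lemma~\ref{lem:modulus} gives
\[
p\,\gamma_{\omega,m-i}(D')=\gamma_{\omega,m-i}(D)=0 .
\]
By (W1), $\gamma_{\omega,m-1-i}(D')=0$. By induction the class of $D'$ lies in $p^{m-1}\Pic C$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

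\section{Rationality of theta characteristics}

\subsection{A criterion for all curves}\label{sec:theta}

Let $p$ be odd. After blowing up closed points of $\oc$, we may assume that the reduced fiber $Y$ is nodal. Its components may have any genus, and any multiplicity in the fiber. A \emph{place} is a closed point $y$ of the normalization of $Y$. For $t\in k(Y)^\times$, put $(t/y)=1$, $-1$ or $0$ according as $y$ is split, inert or ramified in $k(Y)[\sqrt t]$.

Suppose $2\mid\partial t$; that is, $t$ has even order at each smooth point, and orders of equal parity on the two branches of each node. Then $(t,t^{(q-1)/2})$ is a $2$-pair, whose character is
\[
\chi_t(D)=\prod_y(t/y)^{\ord_yD}.
\]
As $t$ may be multiplied by a square, this formula holds for every divisor $D$ on the smooth locus. Every character $\Pic Y\to\{\pm1\}$ is some $\chi_t$, because for $r=2$ the Kummer generator in the proof of Proposition~\ref{prop:pairs} can be chosen over $k$. Call $t$ \emph{admissible} if $2\mid\partial t$ and $\chi_t(\sO(Y_i)|_Y)=1$ for every $i$. Let $b(t)$ be the number of inert places above the nodes.

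\begin{theorem}\label{thm:theta}
If $2\mid\partial t$, then $\chi_t(\omega_Y)=(-1)^{b(t)}$. The curve $C$ has a rational theta characteristic if and only if $b(t)$ is even for every admissible $t$.
\end{theorem}

\begin{proof}
The sheaf $\omega_{\oc/\sO_K}(Y)$ extends the canonical sheaf of $C$, and by adjunction it restricts to $\omega_Y$. So the second claim follows from the first and Lemma~\ref{lem:reduction}.

Choose a rational section $\eta$ of $\omega_Y$ that is nonzero on every component and generates $\omega_Y$ at the nodes. Choose a nontrivial additive character $\psi$ of $k$. For a place $y$, let $\varepsilon_y$ be the local root number of the quadratic character defined by $t$, taken with respect to the additive character $x\mapsto\psi(\Tr_{k(y)/k}\res_y(x\eta))$ and its self-dual measure. We use the standard formulas for these numbers~\cite[\S3]{tate}. On each component the $L$-function of this character is a zeta function or a quotient of two zeta functions, so its root number is $1$. Thus $\prod_y\varepsilon_y=1$.

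If $y$ is unramified, then $\varepsilon_y=(t/y)^{\ord_y\eta}$. The smooth points therefore contribute $\chi_t(\omega_Y)$ to the product. Above the nodes $\eta$ has simple poles, so the unramified places there contribute $(-1)^{b(t)}$.

It remains to consider a node $s$ above which $t$ is ramified; it is then ramified at every place above $s$. For such a place, with $\rho_y=\res_y\eta\in k(y)^\times$, the root number is the normalized Gauss sum
\[
\varepsilon_y=|k(y)|^{-1/2}\sum_{x\in k(y)}\psi(\Tr_{k(y)/k}\rho_yx^2).
\]
The product $R=\prod_{y\mapsto s}k(y)$ is a quadratic \'etale $k(s)$-algebra, and $\rho=(\rho_y)\in R^\times$ has trace zero because $\eta$ is a section of $\omega_Y$ at $s$. The nondegenerate binary form $x\mapsto\Tr_{R/k(s)}\rho x^2$ thus vanishes at $x=1$, so it is hyperbolic. Hence
\[
\prod_{y\mapsto s}\varepsilon_y=|k(s)|^{-1}\sum_{x_1,x_2\in k(s)}\psi(\Tr_{k(s)/k}x_1x_2)=1 .
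\]
We conclude that $\chi_t(\omega_Y)(-1)^{b(t)}=1$.
\end{proof}

\subsection{Curves with dual graph $B_d$}\label{sec:banana}

Let $p$ be odd and $\alpha\in\sO_K^\times$. Let $f\in\sO_K[x]$ be monic of degree $d\geq3$ with separable reduction $\bar f$, and let $h\in\sO_K[x]$ have degree at most $2d$ and reduction prime to $\bar f$. Let $C$ be the curve
\[
y^2=\alpha f^2+\pi h .
\]
The corresponding double cover of $\mathbb P^1_{\sO_K}$ is a regular model. Its geometric special fiber consists of two lines $Y_\pm$ crossing above the $d$ roots of $\bar f$. These curves are studied in~\cite[\S4]{sharif} for $\alpha=1$ and $p\nmid d$, under restrictions on the factorization of $\bar f$. For even $d$ the canonical class is an even multiple of the hyperelliptic class, so only odd $d$ is of interest in (1) below.

\begin{theorem}\label{thm:banana}
\begin{enumerate}
\item For odd $d$, the curve $C$ has a rational theta characteristic if and only if $\alpha$ is a square and, for every monic factor $f_1\in k[x]$ of $\bar f$ of even degree, the resultant of $f_1$ and $\bar h$ is a square in $k$.
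\item If $\alpha$ is a square and $R=k[x]/(\bar f)$, the prime-to-$p$ torsion of $J(K)$ is the prime-to-$p$ part of
\[
\big(R^\times/k^\times\oplus\Z\big)\big/\langle(\bar h,d)\rangle .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is not a square. Then $Y$ is irreducible and $\sO(Y)$ is trivial. The normalization of $Y$ is the line over the quadratic extension of $k$. A nonsquare constant $t$ of that field is admissible and has $b(t)\equiv d\pmod2$. This proves (1) in this case.

If $\alpha$ is a square, we may rescale so that $\alpha=1$. The equation $(y-f)(y+f)=\pi h$ shows that the divisor of $y-f$ is $Y_+$ plus a horizontal divisor. The reduction $D$ of the latter consists of the zeros of $\bar h$ on $Y_+$ and points at infinity, and it has degree $\pm d$ on $Y_\pm$. The vertical classes in $\Pic Y$ are generated by $D$.

Let $d$ be odd. Modulo squares, the functions with $2\mid\partial t$ are $t=(c_+f_1,c_-f_1)$, with $c_\pm\in k^\times$ and $f_1$ as in (1). Let $\chi$ be the quadratic character of $k$, and $\rho$ the resultant of $f_1$ and $\bar h$. Then
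\[
(-1)^{b(t)}=\chi(c_+c_-)^{d-\deg f_1}=\chi(c_+c_-),\qquad \chi_t(D)=\chi(c_+c_-)\chi(\rho).
\]
Now (1) follows from Theorem~\ref{thm:theta}.

For (2), let $(D_+,D_-)$ be a divisor on the smooth locus of $Y$, and choose $a_\pm\in k(x)^\times$ with divisor $D_\pm$ away from infinity. Sending $(D_+,D_-)$ to $(a_+/a_-,\deg D_+,\deg D_-)$ identifies $\Pic Y$ with $R^\times/k^\times\oplus\Z^2$, and $D$ with $(\bar h,d,-d)$. Since $C(K)\neq\emptyset$, Lemma~\ref{lem:reduction} gives the result.
\end{proof}

\begin{remark}
Part (2) also corrects the formula for split $\bar f$ in \S4.2 of the arXiv version of~\cite{sharif}, which can fail when $d\nmid q-1$. Take $q=7$ and $d=4$, and let $\bar h$ take both square and nonsquare values at the roots of $\bar f$. Then $\bar h$ has even order in $R^\times/k^\times$, so $J(K)$ has a point of order $8$. That formula gives a group of exponent $12$.
\end{remark}

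\section{Closing remarks}

In characteristic $p$ the group $\Pic C/p\Pic C$ is infinite, since multiplication by $p$ on $J$ has derivative zero. So the targets in Theorem~\ref{thm:charp} cannot be replaced by finitely many finite groups, and the criterion there is not a finite-precision test. For $p$-adic fields we have made no attempt to bound the cost of evaluating the maps. In particular, Theorem~\ref{thm:padic} requires a semi-stable model over an extension.

Over a $2$-adic field, Theorem~\ref{thm:padic} decides whether a given curve has a rational theta characteristic, but we do not know a closed formula comparable to Theorem~\ref{thm:theta}.

\end{document}
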